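\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\title{A short proof of stripe formation for generalized antiferromagnetic functionals with exponents slightly below $d+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

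\begin{document}

\maketitle

\begin{abstract}
We study a functional on periodic subsets of $\R^d$ in which an anisotropic perimeter competes with a repulsive power law interaction of exponent $p$. Near the critical coupling its minimizers are periodic stripes, on every box whose side is a multiple of the optimal period. This was proved by Daneri and Runa for $p\geq d+2$, and by Kerschbaum for $p$ slightly smaller than $d+2$.

We give a short and self-contained proof of Kerschbaum's theorem. An elementary count of corners reduces it to a pointwise inequality between the lengths of the coordinate segments through a point. No localization, compactness, stability analysis or reflection positivity is needed.
\end{abstract}

\section{Introduction}

Let $d\geq1$, $\alpha<1$ and $J,L>0$. For a $[0,L)^d$-periodic set $E\subset\R^d$ of locally finite perimeter, consider the energy
\begin{equation}\label{eq:F0}
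\tilde\Fcal_{\alpha,J,L}(E)=\frac1{L^d}\Big(J\,\per_1(E,[0,L)^d)-\int_{\R^d}\int_{[0,L)^d}\frac{|\chi_E(x+\zeta)-\chi_E(x)|}{(|\zeta|_1+1)^{p}}\dd x\dd\zeta\Big),
\end{equation}
where $p=d+2-\alpha$, $|\zeta|_1=\sum_i|\zeta_i|$ and
\[
\per_1(E,[0,L)^d)=\int_{\partial E\cap[0,L)^d}|\nu^E|_1\dd\Hcal^{d-1}.
\]
Here $\partial E$ is the reduced boundary and $\nu^E$ is the outer normal. The first term of \eqref{eq:F0} penalizes interfaces and the second rewards them. The pure phases are optimal when $J$ is above
\[
J_c=\int_{\R^d}\frac{|\zeta_1|}{(|\zeta|_1+1)^p}\dd\zeta,
\]
and we are interested in the patterns that replace them just below this threshold.

A \emph{union of stripes} is a set which agrees almost everywhere with $\{x:x_i\in S\}$, for some $i$ and some $S\subset\R$. If $S$ is a translate of $\bigcup_{k\in\Z}(2kh,(2k+1)h)$, we speak of \emph{periodic stripes of width $h$}.

For $d=1$, periodicity of minimizers is known in several models of this kind \cite{Mu,CO,GLL06}. For $d\geq2$ one must also show that a minimizer selects a single direction. On the lattice this was done for $p>2d$ by Giuliani and Seiringer \cite{GS}, building on \cite{GLL11,GLS}. In the continuum, Goldman and Runa \cite{GR} obtained stripes in the limit $J\uparrow J_c$ for $p>2d$. Daneri and Runa \cite{DR} proved that minimizers are exactly stripes for $p\geq d+2$ and $J$ close to $J_c$, and Kerschbaum \cite{K} extended their theorem to small positive $\alpha$. Boxes of arbitrary side are treated in \cite{DR2} for $p\geq d+2$. For isotropic energies, which we do not consider, see \cite{DR3} and the recent work of Reggiani \cite{Re} on the Ohta--Kawasaki and Yukawa models.

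The purpose of this paper is to give a simple proof of the main theorem of \cite{K}. We state it in the usual normalization. Put $J=J_c-\tau$, measure lengths in units of $\tau^{-1/(1-\alpha)}$, and divide the energy by $\tau^{1+1/(1-\alpha)}$. Then \eqref{eq:F0} becomes
\begin{equation}\label{eq:F}
\begin{split}
\Fcal_{\alpha,\tau,L}(E)=\frac1{L^d}\Big(-\per_1(E,[0,L)^d)+\int_{\R^d}K_{\alpha,\tau}(\zeta)\Big[&\sum_{i=1}^d|\zeta_i|\int_{\partial E\cap[0,L)^d}|\nu_i^E|\dd\Hcal^{d-1}\\
&-\int_{[0,L)^d}|\chi_E(x+\zeta)-\chi_E(x)|\dd x\Big]\dd\zeta\Big),
\end{split}
\end{equation}
with
\[
K_{\alpha,\tau}(\zeta)=\big(|\zeta|_1+\tau^{1/(1-\alpha)}\big)^{-p}.
\]
Let $C^*_{\alpha,\tau}$ be the infimum of $\Fcal_{\alpha,\tau,L}(E)$ over all $L>0$ and all $[0,L)^d$-periodic unions of stripes $E$. A width $h$ is \emph{optimal} if periodic stripes of width $h$ have energy $C^*_{\alpha,\tau}$.

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{thm:main}
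For every $d\geq1$ there are $\bar\alpha\in(0,1)$ and $\bar\tau>0$ with the following property. If $0\leq\alpha\leq\bar\alpha$ and $0<\tau\leq\bar\tau$, then there is exactly one optimal width $h^*_{\alpha,\tau}$. Moreover, for all $k\in\N$ and $L=2kh^*_{\alpha,\tau}$, the minimizers of $\Fcal_{\alpha,\tau,L}$ are precisely the periodic stripes of width $h^*_{\alpha,\tau}$.
\end{theorem}

The proof in \cite{K} follows the scheme of \cite{DR}. The energy is localized on cubes. A compactness argument and a rigidity theorem for the limit functional show that the set is close to stripes on cubes of bounded energy. A stability estimate then handles small deviations from stripes, and a final step controls the boundary errors between regions of different types.

Our proof uses none of these steps. Let $h_i(x)$ be the length of the longest segment through $x$, parallel to $e_i$, which lies in one phase. Let $f(h)$ be the energy of periodic stripes of width $h$. The slices in direction $e_i$ contribute at least $\int f(h_i(x))\dd x$, and $f\geq C^*_{\alpha,\tau}$. So a competitor can only beat the stripes if some points gain energy in two directions at once. Such a point sees a change of phase along two axes, and this forces a corner in the rectangle that they span. By double counting, the extra gain is at most a constant times the number of corners seen at any small scale. The price of a corner, summed over the scales, tends to infinity as $(\alpha,\tau)\to(0,0)$, and the theorem follows.

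Several ingredients come from earlier work. The splitting of the energy into slices and a nonnegative cross term is due to \cite{GR}, and Lemma~\ref{lem:split} is a variant of it. The penalization of short segments is also used in \cite{GR,DR}. Goldman and Merlet \cite{GM,GM2} showed that cross terms of this type control mixed second differences. Corner energies are central to the lattice papers \cite{GLL11,GLS,GS}. Lemma~\ref{lem:1d} is the continuum form of the chessboard estimate of \cite{GLL06} (see also \cite{GR}); we prove it by the classical device of Dirichlet bracketing. The idea of letting $\alpha$ and $\tau$ tend to zero together is from \cite{K}. To our knowledge, the new steps are the counting estimate of Proposition~\ref{prop:corner} and its combination with the pointwise bound of Lemma~\ref{lem:point}. Apart from basic real analysis, the only result that we use without proof is the slicing formula \eqref{eq:slicing}.

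\section{Notation and preliminary results}

We write $Q=[0,L)^d$ and denote the canonical basis by $e_1,\dots,e_d$. We usually omit the parameters from $\Fcal$, $K$, $C^*$ and $h^*$. Since $\tau>0$ and $p>d+1$, the function $(1+|\zeta|_1)K(\zeta)$ is integrable. We set
\[
\widehat K(z)=\int_{\R^{d-1}}K(z,\xi)\dd\xi,\qquad z\in\R,
\]
with $\widehat K=K$ if $d=1$.

Let $S\subset\R$ be an $L$-periodic set of locally finite perimeter. Its \emph{segments} are the bounded connected components of $\R\setminus\partial S$. Up to a null set, $\chi_S$ takes the values $0$ and $1$ alternately on consecutive segments. Let $\Ical(S)$ be the finite family of segments modulo $L$, which is empty exactly when $\chi_S$ is a.e.\ constant. The one-dimensional energy of $S$ is
\begin{equation}\label{eq:E1d}
\Ecal(S)=\#\Ical(S)\Big(\int_\R|z|\widehat K(z)\dd z-1\Big)-\int_\R\widehat K(z)\int_0^L|\chi_S(x+z)-\chi_S(x)|\dd x\dd z.
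\end{equation}
Directly from \eqref{eq:F},
\begin{equation}\label{eq:stripes}
\Fcal(\{x:x_i\in S\})=\Ecal(S)/L.
\end{equation}

From now on $E$ is a $Q$-periodic Borel set of locally finite perimeter, and $u=\chi_E$. For $x_i^\perp$ in the hyperplane $e_i^\perp\simeq\R^{d-1}$, the corresponding slice is $E_{x_i^\perp}=\{t\in\R:x_i^\perp+te_i\in E\}$. We identify its segments with subsets of the line $x_i^\perp+\R e_i$. The slicing theorem for $BV$ functions \cite[Section 3.11]{AFP} states that almost every slice has locally finite perimeter, and that
\begin{equation}\label{eq:slicing}
\int_{\partial E\cap Q}|\nu_i^E|\dd\Hcal^{d-1}=\int_{[0,L)^{d-1}}\#\Ical(E_{x_i^\perp})\dd x_i^\perp.
\end{equation}

With the notation $\Delta_au(x)=u(x+a)-u(x)$, define
\[
\Ecal_i=\int_{[0,L)^{d-1}}\Ecal(E_{x_i^\perp})\dd x_i^\perp,
\qquad
R_{ij}=\frac12\int_{\R^d}K(\zeta)\int_Q\big(\Delta_{\zeta_ie_i}\Delta_{\zeta_je_j}u\big)^2\dd x\dd\zeta .
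\]

\begin{lemma}\label{lem:split}
For every pair $i\neq j$ one has $L^d\Fcal(E)\geq\sum_{k=1}^d\Ecal_k+R_{ij}$.
\end{lemma}

\begin{proof}
Let $g(a)=\int_Q|\Delta_au|\dd x=\int_Q(\Delta_au)^2\dd x$. By \eqref{eq:slicing} and Fubini's theorem,
\begin{equation}\label{eq:diff}
L^d\Fcal(E)-\sum_k\Ecal_k=\int_{\R^d}K(\zeta)\Big[\sum_kg(\zeta_ke_k)-g(\zeta)\Big]\dd\zeta.
\end{equation}
By periodicity $g$ is subadditive, and expanding the squares gives
\[
\int_Q(\Delta_a\Delta_bu)^2\dd x=2g(a)+2g(b)-g(a+b)-g(a-b).
\]
Take $a=\zeta_ie_i$ and $b=\zeta_je_j$, and let $\zeta'=\zeta-2b$. Then
\[
g(\zeta)+g(\zeta')\leq g(a+b)+g(a-b)+2\sum_{k\neq i,j}g(\zeta_ke_k)
=2\sum_kg(\zeta_ke_k)-\int_Q(\Delta_a\Delta_bu)^2\dd x.
\]
Integrate this against $K/2$. Since $K$ is invariant under the reflection $\zeta\mapsto\zeta'$, the right-hand side of \eqref{eq:diff} is at least $R_{ij}$.
\end{proof}

\section{Properties of the kernel with respect to $\alpha$ and $\tau$}

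Apply the identity $r^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda r}\dd\lambda$ to $K$ and integrate out $d-1$ variables. Each of them gives a factor $2/\lambda$, so that
\begin{equation}\label{eq:laplace}
\widehat K(z)=\int_0^\infty\frac{\lambda^2}2e^{-\lambda|z|}\mu(\lambda)\dd\lambda,
\qquad
\mu(\lambda)=\frac{2^d}{\Gamma(p)}\lambda^{-\alpha}\exp\big(-\lambda\tau^{1/(1-\alpha)}\big).
\end{equation}
In particular $\int_\R|z|\widehat K\dd z=\int_0^\infty\mu\dd\lambda<\infty$.

The parameters will enter the proof only through the functions
\begin{equation}\label{eq:phi}
\varphi(h)=-1+\int_0^\infty\Big(1-\tanh\frac{\lambda h}2\Big)\mu(\lambda)\dd\lambda,
\qquad
\kappa(\eta)=\int_{(0,\eta)^d}\zeta_1\zeta_2K(\zeta)\dd\zeta,
\end{equation}
the second being defined for $d\geq2$. They will measure the energy of a segment and the price of a corner. The function $\varphi$ is continuous and decreasing, $\varphi>-1$, and $\varphi(h)\to-1$ as $h\to\infty$.

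\begin{lemma}\label{lem:limit}
There is a constant $c=c(d)>0$ such that, for all fixed $h,\eta>0$,
\[
\varphi(h)\to-1+\frac ch\qquad\text{and}\qquad\kappa(\eta)\to+\infty
\]
as $(\alpha,\tau)\to(0,0)$ with $\alpha\geq0$ and $\tau>0$.
\end{lemma}

\begin{proof}
The density $\mu$ converges pointwise to $2^d/(d+1)!$. For $\alpha\leq1/2$ it is bounded by $2^d(1+\lambda^{-1/2})$. Dominated convergence gives the first limit, with $c=2^{d+1}\log2/(d+1)!$. By Fatou's lemma,
\[
\liminf\kappa(\eta)\geq\int_{(0,\eta)^d}\frac{\zeta_1\zeta_2}{|\zeta|_1^{d+2}}\dd\zeta.
\]
The last integrand is positive and homogeneous of degree $-d$, so the integral diverges.
\end{proof}

\section{The one-dimensional problem}

\begin{lemma}\label{lem:1d}
Every $L$-periodic set $S\subset\R$ of locally finite perimeter satisfies
\[
\Ecal(S)\geq\sum_{I\in\Ical(S)}\varphi(|I|).
\]
Equality holds if all the segments have the same length.
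\end{lemma}

\begin{proof}
We may assume $\Ical(S)\neq\emptyset$, since otherwise both sides vanish. Let $\sigma=2\chi_S-1$. For $\lambda>0$, the function $v=v_\lambda=\frac\lambda2e^{-\lambda|\cdot|}*\sigma$ is the unique $L$-periodic solution of
\begin{equation}\label{eq:ode}
v-\lambda^{-2}v''=\sigma.
\end{equation}
Since $|\chi_S(x+z)-\chi_S(x)|=\frac12\big(1-\sigma(x)\sigma(x+z)\big)$, formulas \eqref{eq:E1d} and \eqref{eq:laplace} give
\begin{equation}\label{eq:Ev}
\Ecal(S)=-\#\Ical(S)+\int_0^\infty\Big[\#\Ical(S)-\frac\lambda2\int_0^L(1-\sigma v_\lambda)\dd x\Big]\mu(\lambda)\dd\lambda.
\end{equation}
Let $w$ solve \eqref{eq:ode} on each segment separately, with zero boundary values. On a segment $I$ with midpoint $x_I$,
\[
w(x)=\sigma(x)\Big(1-\frac{\cosh(\lambda(x-x_I))}{\cosh(\lambda|I|/2)}\Big).
\]
Consider the scalar product $\langle v,w\rangle=\int_0^L(vw+\lambda^{-2}v'w')\dd x$. Integration by parts gives $\langle v,v\rangle=\int_0^L\sigma v$ and $\langle v,w\rangle=\langle w,w\rangle=\int_0^L\sigma w$. Hence $\int_0^L\sigma(v-w)=\langle v-w,v-w\rangle\geq0$, and so
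\[
\frac\lambda2\int_0^L(1-\sigma v)\dd x\leq\frac\lambda2\int_0^L(1-\sigma w)\dd x=\sum_{I\in\Ical(S)}\tanh\frac{\lambda|I|}2.
\]
Inserting this in \eqref{eq:Ev} proves the inequality. If all the lengths are equal, then $w$ is $C^1$. It then solves \eqref{eq:ode} on the whole line, so $w=v$ and equality holds.
\end{proof}

By \eqref{eq:stripes} and Lemma~\ref{lem:1d}, periodic stripes of width $h$ have energy
\begin{equation}\label{eq:f}
f(h):=\frac{\varphi(h)}h>-\frac1h.
\end{equation}

\begin{corollary}\label{cor:1d}
Suppose that $\varphi(\eta)>0$ for some $\eta>0$. Then $f$ has a unique minimum point $h^*$, and $C^*=f(h^*)<0$. The only unions of stripes with energy $C^*$ are the periodic stripes of width $h^*$.
\end{corollary}

\begin{proof}
The function $f$ is continuous, positive on $(0,\eta]$, negative for large $h$, and tends to $0$ at infinity. It therefore attains a negative minimum. For $a>0$, the second derivative of $\rho\mapsto\rho\tanh(a/\rho)$ on $(0,\infty)$ is $a^2\rho^{-3}\tanh''(a/\rho)<0$. By \eqref{eq:phi}, the function $\rho\mapsto f(1/\rho)$ is then strictly convex, so the minimum point is unique.

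If $\Ical(S)=\emptyset$, then $\Ecal(S)=0>Lf(h^*)$. Otherwise Lemma~\ref{lem:1d} gives
\[
\Ecal(S)\geq\sum_{I\in\Ical(S)}|I|f(|I|)\geq Lf(h^*),
\]
and $\Ecal(S)=Lf(h^*)$ if and only if every segment has length $h^*$. We conclude by \eqref{eq:stripes}.
\end{proof}

\section{Short segments and the corner estimate}

In this section $d\geq2$, and two lengths $0<\eta\leq H$ are fixed.

\begin{definition}
A segment is \emph{short} if its length is at most $\eta$. It is \emph{good} if neither it nor the next segment in the positive direction is short. Let $G_i\subset\R^d$ be the union of the good segments of all the slices of $E$ in direction $e_i$. For $x\in G_i$, let $h_i(x)$ be the length of the segment in direction $e_i$ which contains $x$. Finally, let
\[
N_i=\int_{[0,L)^{d-1}}\#\{I\in\Ical(E_{x_i^\perp}):I\text{ is short}\}\dd x_i^\perp .
\]
\end{definition}

The sets $G_i$ and the functions $h_i$ are periodic. They are measurable, because the jump points of the slice through $x$ can be recovered from the measurable functions $x\mapsto\int_0^ru(x+te_i)\dd t$, $r\in\mathbb Q$.

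We first show that only the good segments matter.

\begin{lemma}\label{lem:short}
If $\varphi(\eta)\geq2$, then $\displaystyle\Ecal_i\geq\int_{Q\cap G_i}f(h_i)\dd x+N_i$ for every $i$.
\end{lemma}

\begin{proof}
Consider a slice $S$ with $n$ short segments per period. Each of them has $\varphi(|I|)\geq2$. A segment which is neither short nor good is followed by a short one. Hence there are at most $n$ such segments, and each has $\varphi(|I|)>-1$. By Lemma~\ref{lem:1d},
\[
\Ecal(S)\geq\sum_{I\in\Ical(S)\text{ good}}|I|f(|I|)+2n-n .
\]
Integrating over the slices gives the claim.
\end{proof}

The next proposition is the main step of the proof. It concerns the points which are good in two directions. For $i\neq j$ set
\[
A_{ij}=\{x\in G_i\cap G_j:\ h_i(x)\leq H\},\qquad X_{ij}=\int_{Q\cap A_{ij}}\frac{\dd x}{h_j(x)}.
\]

\begin{proposition}[Corner estimate]\label{prop:corner}
For $i\neq j$ and all $s,t\in(0,\eta)$,
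\begin{equation}\label{eq:corner}
X_{ij}\leq\frac{4H}{st}\int_Q\big(\Delta_{se_i}\Delta_{te_j}u\big)^2\dd x.
\end{equation}
Consequently $\displaystyle R_{ij}\geq\frac{\kappa(\eta)}{8H}X_{ij}$.
\end{proposition}

\begin{proof}
Fix $s$ and $t$. With $k$ ranging over the integers, put
\[
q=\big(\Delta_{se_i}\Delta_{te_j}u\big)^2,\qquad W(y)=\sum_{0\leq k<H/s}q(y+kse_i).
\]
We think of a point where $q\neq0$ as a corner of $E$ on a grid with steps $s$ and $t$. The sum has $\lceil H/s\rceil\leq2H/s$ terms, so by periodicity
\begin{equation}\label{eq:W}
\int_QW\dd y\leq\frac{2H}s\int_Qq\dd y.
\end{equation}

\textbf{Step 1: almost every point of $A_{ij}$ sees a corner.}
Let $x\in A_{ij}$, and let $I_i$ and $I_j$ be its segments in the directions $e_i$ and $e_j$. Let $m,n$ be the least positive integers such that $x+mse_i\notin I_i$ and $x+nte_j\notin I_j$. Both segments are good and $s,t<\eta$, so neither step jumps over the next segment. Hence, for a.e.\ $x\in A_{ij}$,
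\[
u(x+mse_i)=u(x+nte_j)=1-u(x).
\]
(The exceptional set is contained in countably many translates of a null set.) By telescoping,
\[
\sum_{k=0}^{m-1}\sum_{l=0}^{n-1}\Delta_{se_i}\Delta_{te_j}u(x+kse_i+lte_j)
=u(x+mse_i+nte_j)+u(x)-2\big(1-u(x)\big).
\]
The right-hand side is at most $-1$ if $u(x)=0$, and at least $1$ if $u(x)=1$. So one of the summands on the left is a nonzero integer. Since $(m-1)s<h_i(x)\leq H$, we obtain
\begin{equation}\label{eq:see}
\sum_{l=0}^{n-1}W(x+lte_j)\geq1.
\end{equation}
All the points $x+lte_j$ in this sum belong to $I_j$.

\textbf{Step 2: double counting.}
On almost every line parallel to $e_j$, inequality \eqref{eq:see} holds at a.e.\ point of $A_{ij}$. Let $I$ be a good segment of such a line, of length $h$. Then
\[
\chi_{A_{ij}}(x)\leq\sum_{0\leq l<h/t}(\chi_IW)(x+lte_j)\qquad\text{for a.e. }x\in I.
\]
Since $h>\eta>t$, the sum has at most $2h/t$ terms. Integrating over $I$ and dividing by $h$, we get
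\[
\int_{I\cap A_{ij}}\frac{\dd\Hcal^1}{h_j}\leq\frac2t\int_IW\dd\Hcal^1.
\]
Sum over the good segments in one period and integrate in $x_j^\perp$. This gives $X_{ij}\leq\frac2t\int_QW$, and \eqref{eq:corner} follows from \eqref{eq:W}.

For the last assertion, restrict the integral defining $R_{ij}$ to $\zeta\in(0,\eta)^d$ and apply \eqref{eq:corner} with $(s,t)=(\zeta_i,\zeta_j)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Setting the parameters}

With $c$ as in Lemma~\ref{lem:limit}, let $\eta=c/4$ and $H=5dc$. As $(\alpha,\tau)\to(0,0)$ we have
\[
\varphi(\eta)\to3,\qquad C^*\leq f(2c)\to-\frac1{4c}<-\frac dH,\qquad\kappa(\eta)\to+\infty.
\]
Hence there are $\bar\alpha\in(0,1)$ and $\bar\tau>0$, depending only on $d$, such that
\begin{equation}\label{eq:param}
\varphi(\eta)\geq2,\qquad C^*<-\frac dH,\qquad\kappa(\eta)\geq8d^2H
\end{equation}
whenever $0\leq\alpha\leq\bar\alpha$ and $0<\tau\leq\bar\tau$. The last condition is omitted if $d=1$.

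Fix such $\alpha$ and $\tau$. Corollary~\ref{cor:1d} gives the existence and uniqueness of the optimal width $h^*$, and it proves the theorem for $d=1$. Let now $d\geq2$. We show that, for every $L>0$,
\begin{equation}\label{eq:goal}
\Fcal(E)\geq C^*,\quad\text{with equality only if $E$ is a union of stripes.}
\end{equation}
This is enough. Indeed, for $L=2kh^*$ the periodic stripes of width $h^*$ are admissible and have energy $C^*$, and by Corollary~\ref{cor:1d} no other union of stripes has this energy.

\subsection{A pointwise inequality}

Define
\[
\Phi(x)=\sum_{i:\,x\in G_i}f(h_i(x))+\sum_{\substack{(i,j):\,i\neq j,\\ x\in A_{ij}}}\frac1{h_j(x)}.
\]

\begin{lemma}\label{lem:point}
For every $x$ one has $\Phi(x)\geq C^*$. If equality holds, then $x$ belongs to exactly one of the sets $G_i$.
\end{lemma}

\begin{proof}
Suppose first that $x\in G_i$ and $h_i(x)\leq H$ for some $i$. Then $x\in A_{ij}$ for every $j\neq i$ with $x\in G_j$. Therefore
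\[
\Phi(x)\geq f(h_i(x))+\sum_{j\neq i:\,x\in G_j}\Big(f(h_j(x))+\frac1{h_j(x)}\Big).
\]
The first term is at least $C^*$, and each term of the sum is strictly positive by \eqref{eq:f}.

If there is no such $i$, then $f(h_i(x))>-1/H$ whenever $x\in G_i$. In this case $\Phi(x)\geq-d/H>C^*$ by \eqref{eq:param}.
\end{proof}

\subsection{Main estimate}

Choose the pair $i\neq j$ for which $X_{ij}$ is largest. By Proposition~\ref{prop:corner} and \eqref{eq:param},
\[
R_{ij}\geq d^2X_{ij}\geq\sum_{k\neq l}X_{kl}.
\]
Lemmas~\ref{lem:split}, \ref{lem:short} and~\ref{lem:point}, in this order, now give
\begin{equation}\label{eq:main}
L^d\Fcal(E)\geq\sum_k\Ecal_k+\sum_{k\neq l}X_{kl}\geq\int_Q\Phi\dd x+\sum_kN_k\geq L^dC^*.
\end{equation}
This is the inequality in \eqref{eq:goal}.

Assume finally that $\Fcal(E)=C^*$. By \eqref{eq:main}, all the $N_k$ vanish and $\Phi=C^*$ almost everywhere. Let $V_k$ be the union of the lines parallel to $e_k$ on which $u$ is not a.e.\ constant. Since $N_k=0$, on almost every slice all the segments are good, so $G_k=V_k$ up to a null set. By Lemma~\ref{lem:point}, almost every point lies in exactly one of the sets $V_k$.

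Pick $i$ with $|V_i|>0$, and let $j\neq i$ and $t\in\R$. Almost every point of $V_i$ lies outside $V_j$, so
\begin{equation}\label{eq:inv}
u(x+te_j)=u(x)\qquad\text{for a.e. }x\in V_i.
\end{equation}
By Fubini's theorem, for almost every line $\ell\subset V_i$ parallel to $e_i$, the slices of $E$ on $\ell$ and on $\ell+te_j$ agree almost everywhere. In particular $\ell+te_j\subset V_i$. Thus, up to null sets, $V_i$ is invariant under every translation $te_j$ with $j\neq i$. By definition it is also invariant under the translations $te_i$. Hence $\chi_{V_i}$ is a.e.\ constant, and $V_i$ has full measure. Now \eqref{eq:inv} says that $u$ depends only on $x_i$, that is, $E$ is a union of stripes. This proves \eqref{eq:goal} and the theorem. \qed

\begin{remark}
The smallness of $\alpha$ and $\tau$ was used only to obtain \eqref{eq:param} for some $0<\eta\leq H$. For fixed $\alpha<0$ and $\tau\downarrow0$, monotone convergence gives $\varphi(h)\to-1+c_\alpha h^{\alpha-1}$ with $0<c_\alpha<\infty$, and $\kappa(\eta)\to+\infty$. So \eqref{eq:param} holds if we take $\eta$ small, $H$ large, and then $\tau$ small. The same proof therefore yields \cite[Theorem 1.4]{DR} for the kernels $K_{\alpha,\tau}$. For fixed $\alpha>0$, on the other hand, $\kappa(\eta)$ stays bounded as $\tau\downarrow0$. This is why our argument, like that of \cite{K}, requires $\bar\alpha$ to be small.
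\end{remark}

\end{document}
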